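\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\db}{\overline\partial}
\newcommand{\dbb}{\overline\partial_{\rm b}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cS}{\mathcal S}
\newcommand{\cD}{\mathcal D}
\newcommand{\fm}{\mathfrak m}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\supp}{supp}

\title{Optimal regularity for $\dbb$ on $CR$ manifolds\\ of minimal smoothness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a fundamental solution for the tangential Cauchy--Riemann complex on generic $C^2$ submanifolds satisfying condition $Y$, in particular on $q$-concave ones. It gains half a derivative on $C^s$ forms as soon as the manifold is of class $C^{\max(2,s)}$. Examples show that this smoothness, the gain and the range of degrees are best possible.
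\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

Let $M$ be a generic $C^2$ submanifold of codimension $k$ in $\C^n$, with $m=n-k\ge1$, and let $J=\{r_0,\dots,r_1\}\subset\{0,\dots,m\}$. We say that $M$ satisfies $Y(J)$ at $z_0$ if its Levi form at $z_0$ has, in each nonzero conormal direction, either
\begin{itemize}
\item[$(+)$] at least $m-r_0+1$ positive eigenvalues, or
\item[$(-)$] at least $r_1+1$ negative eigenvalues.
\end{itemize}
A $q$-concave manifold satisfies this for $J=\{0,\dots,q-1\}$ and for $J=\{m-q+1,\dots,m\}$. A strictly pseudoconvex hypersurface satisfies it for $J=\{1,\dots,m-1\}$.

When $M$ is a graph $\im z''=\varphi(z',\re z'')$ in $\C^m\times\C^k$, a $(0,r)$-form on $M$ has a unique expression $\sum f_I\,d\bar z'_I$. We call the $f_I$ its coefficients. We write $\Lambda^a$ for the H\"older--Zygmund class, which is $C^a$ when $a$ is not an integer. Our main result is the following.

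\begin{thm}\label{main}
Suppose that $M$ satisfies $Y(J)$ at $z_0$. There are holomorphic coordinates in which $M$ is a graph, a neighborhood $M_0$ of $z_0$ in $M$, and a linear operator $H$ lowering degrees by one, such that the following holds for every real $\sigma\ge2$ for which $M$ is of class $C^\sigma$.

\emph{(i)} If $f$ is a $(0,r)$-current of order $\le\sigma-1$ with compact support in $M_0$, and $r\in J$, then
\[ f=\dbb Hf+H\dbb f\quad\text{on }M_0 .\]

\emph{(ii)} Let $0\le s\le\sigma$. Let $f$ be a current of order $\le\sigma$ with compact support in $M_0$, whose coefficients are $C^s$ on an open set $\Omega\subset M_0$ (bounded suffices if $s=0$). Near each compact $K\subset\Omega$, the coefficients of $Hf$ are restrictions of functions in $\Lambda^{s+1/2}(\C^n)$. For integrable $f$ their norms are at most $C(\|f\|_{C^s(\Omega)}+\|f\|_{L^1})$.

\emph{(iii)} The kernel of $H$ is integrable in each variable on $M_0$. Off the diagonal it is the restriction of a $C^\infty$ kernel on $\C^n\times\C^n$ minus the diagonal.
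\end{thm}

If $\Omega\subset\subset M_0$ has piecewise $C^1$ boundary and $f$ is a $C^1$ form of degree $r\in J$ on $\overline\Omega$, then (i) applied to $1_\Omega f$ gives the Bochner--Martinelli--Koppelman type formula
\[ f=\dbb H(1_\Omega f)+H(1_\Omega\dbb f)+H(\dbb 1_\Omega\wedge f)\quad\text{on }\Omega, \]
whose last term is an integral over ${\rm b}\Omega$.

The regularity of a form can also be measured by its \emph{ambient} coefficients, those with respect to all of $d\bar z_1,\dots,d\bar z_n$. The two conventions define the same $C^s$ forms when $s\le\sigma-1$. Beyond that, the ambient convention gives a class which may be larger. The next statement covers this class too.

\begin{cor}\label{cor}
Let $s\ge0$, let $M$ be of class $C^\sigma$ with $\sigma\ge\max(2,s)$, and let $f$ be a $(0,r)$-form, $r\ge 1$, with ambient coefficients in $C^s(M)$.

\emph{(a)} If $Y(\{r\})$ holds at $z_0$ and $\dbb f=0$, then $f=\dbb U$ near $z_0$ for a form $U$ with ambient coefficients in $\Lambda^{s+1/2}(\C^n)$.

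\emph{(b)} If $M$ is $1$-concave, $r=1$ and $f=\dbb T$ for a distribution $T$ of order $\le\sigma-1$, then $T$ is locally the restriction of a function in $\Lambda^{s+1/2}(\C^n)$.
\end{cor}

Two derivatives of $M$ are needed to define the Levi form. The other restrictions are necessary as well.

\begin{thm}\label{sharp}
Let $\sigma\ge2$.

\emph{(a)} Every $\R^k$-valued Hermitian form on $\C^m$ is the Levi form at $0$ of a generic $C^\sigma$ manifold with the following property. For some $(0,m)$-form $f$ with polynomial coefficients, $\dbb U=f$ has no solution near $0$ with ambient coefficients in $\Lambda^a(\C^n)$, for any $a>\sigma+\frac12$.

\emph{(b)} There are a $1$-concave $C^\sigma$ manifold and a function $T$ on it such that $\dbb T$ has polynomial coefficients, but $T$ is not locally the restriction of a function in $\Lambda^a(\C^n)$, for any $a>\sigma+\frac12$.

\emph{(c)} Let $M$ be generic and $C^2$. Suppose that $f=\dbb Hf+H\dbb f$ for all $C^1$ $(0,r)$-forms supported near $z_0$, with linear operators $H$ bounded from $C^0$ to $C^{1/2}$. Then $Y(\{r\})$ holds at $z_0$.
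\end{thm}

Thus Theorem \ref{main} and both parts of Corollary \ref{cor} become false whenever $s>\sigma$, and $\frac12$ cannot be increased. The examples in (a) and (b) have degrees $m$ and $1$. We do not claim that the condition $s\le\sigma$ is sharp in each degree and codimension separately.

Integral formulas on $q$-concave manifolds go back to Airapetjan and Henkin \cite{AH}. Our starting point is the following result of \cite{Ba}.

\medskip\noindent{\bf Barkatou's theorem.} {\em On a $q$-concave generic manifold there is a local formula of Bochner--Martinelli--Koppelman type in the degrees $r\le q-1$ and $r\ge m-q+1$. For integers $\ell\ge0$, its operators map $C^\ell\cap L^\infty$ into $C^{\ell+1/2}$, provided $M$ is $C^{\ell+3}$ in the first range and $C^{\ell+2}$ in the second.}
\medskip

Corollary \ref{cor}(b) is obtained there for $s=\ell$ on $C^{\ell+3}$ manifolds. Barkatou and Laurent-Thi\'ebaut \cite{BL} developed the theory for manifolds of class at least $C^3$, including a Poincar\'e lemma with estimates. On strictly pseudoconvex hypersurfaces, Gong and Webster \cite{GW} proved the $C^\ell\to C^{\ell+1/2}$ estimate for Henkin's operators when $M$ is $C^{\ell+5/2}$, with the same convention on coefficients as ours. Theorem \ref{main} replaces $\ell+3$, $\ell+2$ and $\ell+\frac52$ by $\max(2,\ell)$, and allows real exponents. When $s>\sigma-\frac12$, the solution is the restriction of a form smoother than $M$ itself.

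Estimates in nonisotropic spaces, which we do not treat, are due to Polyakov \cite{Po}, Shaw and Wang \cite{SW} and Laurent-Thi\'ebaut \cite{La}. They too assume additional smoothness of $M$. Our model has been the theorem of Gong \cite{Go}, extended by Shi and Yao \cite{SY}, that $\db$ can be solved with a gain of $\frac12$ on strictly pseudoconvex domains with only $C^2$ boundary. Theorem \ref{sharp} shows that its literal analogue for $\dbb$ is false.

As in \cite{Ba}, we construct two fundamental solutions and derive the second from the first. The first is a Cauchy--Fantappi\`e kernel with an exponential weight (cf.\ \cite{BA}), integrated over the conormal directions. It is close in spirit to the formulas of Tr\`eves \cite{Tr}. It contains second derivatives of $\varphi$, so we estimate only its size. We cut it into frequency pieces and place each piece between two smoothing operators, by a reproducing formula of Calder\'on type. These operators are built from the complex Gaussian of Baouendi and Tr\`eves \cite{BT}. They commute exactly with $\dbb$, and they produce functions that are smooth in $\C^n$ however rough $M$ is.

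Section 1 contains the smoothing operators and the barrier function. The fundamental solutions are constructed in Section 2. Section 3 completes the proofs of Theorem \ref{main} and Corollary \ref{cor}, and Section 4 proves Theorem \ref{sharp}.

\section{Preliminaries and notations}

\subsection{Conventions}
We write $\lesssim$ for an inequality up to a constant independent of the variables and of the dyadic indices. The symbol $O(2^{-j\infty})$ means $O(2^{-jA})$ for every $A$. For $y\in\C^k$ we put $y^2=\sum y_\nu^2$, and $dz=dz_1\wedge\dots\wedge dz_n$. We shall use the following standard fact \cite[Ch.~VI, \S5.3]{St}: for $a>0$,
\begin{equation}\label{zyg}
\|\partial^\alpha F_j\|_\infty\le C_\alpha2^{j(|\alpha|-a)}\ \text{ for all }\alpha\text{ and }j\ge0\quad\Longrightarrow\quad\sum F_j\in\Lambda^a(\C^n),
\end{equation}
with norm controlled by finitely many $C_\alpha$.

\subsection{Normalization, forms and currents}
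Put $u=\re z''$. After an affine and a quadratic holomorphic change of coordinates, $z_0=0$ and $M$ is given by $\im z''=\varphi(z',u)$. Here $\varphi$ and $d\varphi$ vanish at $0$, and the quadratic part of $\varphi(z',0)$ is the $\R^k$-valued Hermitian Levi form $Q$. The dilations $(z',z'')\mapsto(\delta^{1/2}z',\delta z'')$ replace $\varphi$ by
\begin{equation}\label{dil}
\delta^{-1}\varphi(\delta^{1/2}z',\delta u),\quad\text{which tends to $Q(z')$ in $C^2_{\rm loc}$ as }\delta\to0 .
\end{equation}
We first make $Q$ small by scaling $z''$, then dilate, then cut off away from $\{|z'|\le1,|u|\le1\}$. We may therefore assume that $M$ is a graph over all of $\C^m\times\R^k$, with
\[ \varphi=\varphi_0(z')+\psi(z',u),\qquad |\varphi|,\ |d\varphi|\le\tfrac18,\qquad\|\psi\|_{C^2}\le\varepsilon .\]
Here $\varphi_0\in C_c^\infty$ equals $Q$ for $|z'|\le1$, and $\psi\in C^\sigma$ has compact support. The number $\varepsilon$ will be fixed in Lemma \ref{barrier}, in terms of $Q$ only. Set
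\[ M_0=M\cap\{|z'|<\tfrac14,\ |u|<1\},\qquad d=2m+k,\qquad N=\lfloor\sigma\rfloor .\]

The forms $dz'_l,\ d\bar z'_l,\ dz''_\nu$ are a coframe on $M$. Let $L_l,\ \bar L_l,\ W_\nu$ be the dual frame, and let $X$ denote any of these fields. They commute and have bounded $C^{\sigma-1}$ coefficients. The $W_\nu$ involve only derivatives in $u$. On restrictions of functions holomorphic in $z''$, the fields act as $\partial/\partial z'_l$, $\partial/\partial\bar z'_l$, $\partial/\partial z''_\nu$.

We use on $M$ the complex measure
\[ d\mu=dV(z')\,dz''=\det(I+i\varphi_u)\,dV(z')\,du .\]
By Stokes' theorem, $\int Xh\,d\mu=0$ for $h\in C^1_c(M)$.

An ambient $(0,r)$-form is brought to the shape $\sum f_Id\bar z'_I$ on $M$ by replacing $d\bar z''_\nu$ with $\sum_l(\bar L_l\bar z''_\nu)d\bar z'_l$. This does not change its product with $dz$ on $M$. Then $\dbb=\sum d\bar z'_l\wedge\bar L_l$.

A current of order $\le\ell$, for an integer $\ell\le N$, is a form whose coefficients are continuous functionals on $C_c^\ell(M)$. Functions are identified with functionals by means of $\mu$. If $\ell\le N-1$, then $\dbb$ is defined on such currents by transposition.

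\subsection{Smoothing operators}
For $j\ge0$ consider the tube
\[ T_j=\{z:|\im z''-\varphi(z',u)|<2^{-j}\}. \]
Fix $\chi_j\in C^\infty(\C^n)$, supported in $T_j$ and equal to $1$ near $M$, with $|\partial^\alpha\chi_j|\lesssim2^{j|\alpha|}$.

Let $\cS$ be the class of sequences of operators $f\mapsto\int_Ma_j(z,\zeta)f(\zeta)\,d\mu(\zeta)$ whose kernels are smooth on $\C^n\times\C^n$, are holomorphic in $z''$, and satisfy
\begin{equation}\label{S}
|\partial^\alpha_{z,\zeta}a_j(z,\zeta)|\le C_{\alpha,A}\,2^{j(d+|\alpha|)}(1+2^j|z-\zeta|)^{-A}\quad\text{on }T_j\times T_j
\end{equation}
for all $\alpha$ and $A$. Matrix kernels are allowed. The class is stable under composition.

Let $G_t(y)=(4\pi t)^{-k/2}e^{-y^2/4t}$. For $\kappa\in C_c^\infty(\C^m)$, let $[\kappa,t]$ be the operator with kernel $\kappa(z'-\zeta')G_t(z''-\zeta'')$, and put
\[ \mathbf G_tf(z)=\int_{\zeta\in M,\ \zeta'=z'}G_t(z''-\zeta'')f(\zeta)\,d\zeta''. \]
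These operators act on forms coefficientwise.

\begin{lem}\label{comm}
The operators $[\kappa,t]$ commute with the fields $X$, hence with $\dbb$, and with one another. Moreover $[\kappa,t]\mathbf G_{t'}=[\kappa,t+t']$. On polynomials in $z',\bar z',z''$, the operator $[\kappa,t]$ acts as convolution with $\kappa G_t$ over $\C^m\times\R^k$.
\end{lem}

\begin{proof}
The kernel is a function of $z-\zeta$, holomorphic in $z''-\zeta''$. It is therefore annihilated by $X^z+X^\zeta$, and an integration by parts gives the first claim.

For the other claims, the integrand in the intermediate variable $\zeta''$ is entire and decays like a Gaussian in horizontal strips. By Cauchy's theorem, each fibre $M\cap\{\zeta'={\rm const}\}$ can be replaced by any translate of $\R^k$. So these kernels compose, and act on polynomials, by ordinary convolution.
\end{proof}

Fix a radial $\kappa\in C_c^\infty(\{|z'|<\frac1{20}\})$ of integral $1$. Put
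\[ \kappa_j(z')=4^{jm}\kappa(2^jz'),\qquad S_j=[\kappa_j,4^{-j}],\qquad S_j'=[\kappa_j,\tfrac124^{-j}]. \]
If $z,\zeta\in T_j$ and $|z'-\zeta'|\le2^{-j}$, then
\begin{equation}\label{cone}
|\im(z''-\zeta'')|\le3\cdot2^{-j}+\tfrac18|\re(z''-\zeta'')| .
\end{equation}
It follows that $(S_j)$ and $(S'_j)$ belong to $\cS$.

To obtain approximation of every order we use coefficients of the kind introduced by Seeley \cite{Se}. Define $c_i$ by
\[ \sum_{i\ge0}c_i\lambda^i=\prod_{\nu\ge1}\frac{1-2^{-\nu}\lambda}{1-2^{-\nu}} .\]
This function is entire, so $c_i=O(2^{-i\infty})$. Also $\sum c_i=1$, and $\sum c_i2^{i\nu}=0$ for $\nu=1,2,\dots$. Put
\[ P_j=\sum_{i=0}^jc_iS_{j-i},\qquad P_{-1}=0 .\]
The kernel of $S_{j-i}$ satisfies \eqref{S} with an extra factor $2^{iA}$, so $(P_j)\in\cS$. Each $P_j$ is symmetric with respect to $\mu$, and it enlarges supports in $z'$ by at most $\frac1{20}$.

For $s\ge0$, let $\cA^s$ be the space of bounded functions $a$ on $M$ such that
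\[ \|a\|_{\cA^s}=\|a\|_\infty+\sup_j2^{js}\|a-P_ja\|_{L^\infty(M)}<\infty .\]

\begin{lem}\label{approx}
\emph{(i)} $\cA^0=L^\infty(M)$, and $\|a\|_{\cA^s}\lesssim\|a\|_{C^s(M)}$ for $0\le s\le\sigma$.

\emph{(ii)} Let $s>0$. Then $a\in\cA^s$ if and only if $a=\sum_{j\ge0}a_j$ on $M$, where $a_j$ is smooth on $T_j$, holomorphic in $z''$, and $|\partial^\alpha a_j|\le C_\alpha2^{j(|\alpha|-s)}$ there.
\end{lem}

\begin{proof}
Let $p\in M$, and let $\pi$ be a polynomial of degree $\le D$ in $z'-p'$, $\bar z'-\bar p'$, $z''-p''$. Let $\|\pi\|$ be the maximum modulus of its coefficients. By Lemma \ref{comm},
\[ S_j\pi(p)=\pi(p)+\sum_{\nu=1}^D2^{-j\nu}e_\nu, \]
with $e_\nu=O(\|\pi\|)$ independent of $j$. The properties of the $c_i$ give
\begin{equation}\label{poly}
P_j\pi(p)-\pi(p)=O(2^{-j\infty})\|\pi\| .
\end{equation}

(i) The case $s=0$ follows from \eqref{S}. Let $s>0$. The map $(z',u)\mapsto(z',\bar z',z'')$ is of class $C^s$, and its complexified differential is uniformly invertible. Inverting its Taylor expansion at $p$ formally, we find a polynomial $\pi$ as above, of degree $<s$, such that
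\[ \|\pi\|\lesssim\|a\|_{C^s},\qquad|a(z)-\pi(z)|\lesssim\|a\|_{C^s}|z-p|^s\quad(z\in M). \]
Apply \eqref{S} to $a-\pi$ and \eqref{poly} to $\pi$.

(ii) If $a\in\cA^s$, take $a_j=(P_j+P_{j-1})(P_j-P_{j-1})a$. The partial sums $P_j^2a$ tend to $a$, and the bounds follow from \eqref{S}.

Conversely, put $F=\sum_{i\le j}a_i$, so that $a-F=O(2^{-js})$ on $M$. Fix an integer $D>s$, and let $\pi$ be the Taylor polynomial of $F$ at $p$ of degree $D-1$. It does not involve $\bar z''$, and $\|\pi\|\lesssim2^{jD}$. The derivatives of order $D$ of $F$ are $O(2^{j(D-s)})$ on $M$. Integrating them along curves in $M$ gives
\[ |F(z)-\pi(z)|\lesssim2^{j(D-s)}|z-p|^D\qquad(z\in M). \]
We conclude again by \eqref{S} and \eqref{poly}.
\end{proof}

The next lemma is needed only for Corollary \ref{cor}. It removes the differentials $d\bar z''$ without losing a derivative of $\varphi$.

\begin{lem}\label{reduce}
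Let $0\le s\le\sigma$, and let $f$ have ambient coefficients in $C^s(M)$. Near $0$ we have $f=\dbb V+a$, where $V$ has ambient coefficients in $\Lambda^{s+1}(\C^n)$ and $a=\sum a_Id\bar z'_I$ with $a_I\in\cA^s$.
\end{lem}

\begin{proof}
If $s\le1$ we can take $V=0$, since $\sigma\ge2$. Let $s>1$. Choose $g_\nu\in C_c^\infty(\C^n)$ equal to $\bar z''_\nu$ near $0$. Near $0$, $f$ is a sum of terms $\db g_{\nu_1}\wedge\dots\wedge\db g_{\nu_p}\wedge b$, where $b=\sum b_Id\bar z'_I$ and $b_I\in\cA^s$. By induction on $p$, it suffices to prove that on $M$
\begin{equation}\label{step}
\db g\wedge b\wedge\omega=\db V+b'\wedge\omega .
\end{equation}
Here $g$ is one of the $g_\nu$, $\omega$ is a product of forms $\db g_\nu$, $V\in\Lambda^{s+1}$, and $b'$ is of the same kind as $b$.

Write $b=\sum b_j$ and $g|_M=\sum w_i$ as in Lemma \ref{approx}(ii), with exponents $s$ and $\sigma$ respectively. Put $w^j=\sum_{i\le j}w_i$. On $T_j$ we have $|\partial^\alpha w^j|\lesssim2^{j(|\alpha|-1)}$ for $|\alpha|\ge1$. On $M$ we have $g-w^j=O(2^{-j\sigma})$. Hence $|\partial^\alpha(g-w^j)|\lesssim2^{j(|\alpha|-1)}$ on $T_j$ for all $\alpha$, including $\alpha=0$. By \eqref{zyg},
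\[ V=\sum_j\chi_j\,(g-w^j)\,b_j\wedge\omega \]
belongs to $\Lambda^{s+1}(\C^n)$, and the series converges in $C^1$. Differentiate it and use $g-w^j=\sum_{i>j}w_i$ on $M$. This gives \eqref{step} with
\[ b'=\sum_j\db w^j\wedge b_j-\sum_iw_i\sum_{j<i}\db b_j .\]
Only the differentials $d\bar z'$ occur in $b'$. Since $s>1$, we have $|\partial^\alpha\sum_{j<i}\db b_j|\lesssim2^{i|\alpha|}$ on $T_i$. By Lemma \ref{approx}(ii), the two series have coefficients in $\cA^s$ and in $\cA^\sigma\subset\cA^s$ respectively.
\end{proof}

\subsection{Barrier function}
We adapt the barrier of \cite{LL} and \cite[\S1.4]{Ba}. For $\xi\in\R^k$, let $Q_\xi$ be the Hermitian matrix of $\xi\cdot Q$. Conditions $(+)$ and $(-)$ are open and mutually exclusive, so they split the unit sphere into two compact sets. Let $c_*>0$ be a lower bound, on the sphere, for the moduli of the eigenvalues that they count.

Choose a smooth real function $\vartheta$ that vanishes on $[c_*,\infty)$ and satisfies $\lambda+\vartheta(\lambda)\ge c_*/2$ for all $\lambda$. In case $(\pm)$ put $A_\xi=|\xi|\,\vartheta(\pm Q_{\xi/|\xi|})$. Then $\pm Q_\xi+A_\xi\ge c_*|\xi|/2$, and
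\begin{equation}\label{rank}
\operatorname{rank}A_\xi\le r_0-1\ \text{ in case }(+),\qquad\operatorname{rank}A_\xi\le m-r_1-1\ \text{ in case }(-).
\end{equation}

Let $\cD=\{|z'|<1,\ |\im z''|<\frac14\}$. For $\zeta\in M\cap\cD$ and $z\in\cD$ put
\[ x=\zeta'-z',\qquad y=\zeta''-z'',\qquad\Delta=|x|^2+\min(|\re y|^2,|\re y|). \]
Set $e(y)=y(1+y^2)^{-1/2}$. This map is holomorphic, and bounded together with its derivatives, for $|\im y|\le\frac12$. Regard $\varphi$ as a function on $\C^n$ independent of $\im z''$. For $Z=(Z',Z'')\in\C^n$ put
\[ \ell_p(Z)=2\varphi_{z'}(p)Z'+\varphi_u(p)Z''+iZ''\in\C^k .\]
Define $\gamma=(\gamma',\gamma'')\in\C^n$, a function of $(\xi,\zeta,z)$, by
\[ \gamma\cdot Z=\xi\cdot\ell_p(Z)+(A_\xi Z')\cdot\bar x+b\,|\xi|\,e(y)\cdot Z'' ,\]
where $p=\zeta$ in case $(+)$, $p=z$ in case $(-)$, and $b>0$ is small.

The map $\gamma$ is positively homogeneous of degree $1$ in $\xi$, smooth in $\xi\ne0$, and $C^1$ in $(\zeta,z)$. For $|\xi|=1$, all $\xi$-derivatives of $\gamma$ and of $d_{\zeta,z}\gamma$ are bounded. Put
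\[ \Phi=\gamma\cdot(\zeta-z),\qquad\eta=-i\gamma'',\qquad v=\im\ell_z(\zeta-z). \]

\begin{lem}\label{barrier}
If $b$, and then $\varepsilon$, are small enough, the following holds.

\emph{(i)} $|\eta-\xi|\le|\xi|/10$ and $\re\Phi\ge-C|\xi|$.

\emph{(ii)} For $z\in M$ we have $\Phi=i\xi\cdot v+\Psi$, where
\[ \re\Psi\ge c|\xi|\Delta,\qquad|\partial_\xi^\alpha\Psi|\le C_\alpha|\xi|^{1-|\alpha|}\Delta,\qquad c>0. \]

\emph{(iii)} For $z\in M$, the other variables being fixed, the maps $\re\zeta''\mapsto v$ and $\re z''\mapsto v$ are diffeomorphisms of $\R^k$ with Jacobians bounded away from $0$.
\end{lem}

\begin{proof}
Since $\varphi_u=O(\varepsilon)$, we have $\eta-\xi=O((b+\varepsilon)|\xi|)$.

Let $z\in M$, so that $\im y=\varphi(\zeta)-\varphi(z)$. Taylor's formula, together with the boundedness of $d\psi$ when $|y|$ is large, gives
\[ \re\ell_\zeta(\zeta-z)=Q(x)+O(\varepsilon\Delta),\qquad\re\ell_z(\zeta-z)=-Q(x)+O(\varepsilon\Delta). \]
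The function $E(y)=e(y)\cdot y$ is real on $\R^k$ and has bounded second derivatives. Hence $\re E(y)=E(\re y)+O(|\im y|^2)$. Moreover $E(\re y)\ge\frac12\min(|\re y|^2,|\re y|)$ and $|\im y|^2\lesssim|x|^2+\varepsilon^2\Delta$. Therefore
\[ |\xi|^{-1}\re\Phi\ge(\tfrac{c_*}2-Cb)|x|^2+\tfrac b2\min(|\re y|^2,|\re y|)-C\varepsilon\Delta\ge c\Delta .\]
The bounds on the derivatives of $\Psi$ hold because $(\ell_\zeta-\ell_z)(\zeta-z)$, $|x|^2$ and $E(y)$ are $O(\Delta)$. This proves (ii).

Changing $\im z''$ inside $\cD$ changes $\Phi$ by $O(|\xi|)$, which completes (i). Finally,
\[ v=\re y+2\im(\varphi_{z'}(z)x)+\varphi_u(z)\im y , \]
and $x$ and $\im y$ are bounded. So the differentials of the two maps in (iii) are $\pm I+O(\varepsilon)$ everywhere.
\end{proof}

\section{Fundamental solutions for $\dbb$}

\subsection{The first fundamental solution}
For $\tau\ge0$ put $\Gamma=\gamma+\tau(\bar x,0)$. For $t>0$ consider, on $[0,\infty)_\tau\times\R^k_\xi\times(M\cap\cD)_\zeta\times\cD_z$, the form
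\[ \Theta_t=e^{-\Gamma\cdot(\zeta-z)-t\eta^2}\,d\Gamma_1\wedge\dots\wedge d\Gamma_n\wedge d\zeta\wedge dz .\]
Since $\eta=-i\Gamma''$, it is the pull-back of a holomorphic $3n$-form on $\C^{3n}$ under the locally Lipschitz map $(\Gamma,\zeta,z)$. Hence it is closed.

Call a form on $M$ \emph{admissible} if it is continuous, supported in $|z'|\le\frac12$, and $O((1+|u|)^{-k-1})$. For an admissible $(0,r)$-form $f$, define a $(0,r-1)$-form $R_tf$ on the open set $\cD\subset\C^n$ by
\begin{equation}\label{defR}
c_{n,k}\int_{\cD}R_tf\wedge g\wedge dz=\int f(\zeta)\wedge g(z)\wedge\Theta_t
\end{equation}
for all test forms $g$ of type $(0,n-r+1)$. The constant $c_{n,k}\ne0$ is fixed in the next proof. For $r=0$ we have $R_tf=0$.

In \eqref{defR}, one factor $d\Gamma_i$ supplies $d\tau$, with a coefficient $O(|x|)$. Another $k$ factors supply $d\xi$. The remaining $m-1$ factors supply differentials in $(\zeta,z)$, and they are affine in $\tau$. Integrating in $\tau$, we find that the entries of the kernel of $R_t$ have the form
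\begin{equation}\label{kernel}
\sum_{l=0}^{m-1}|x|^{-2l-2}\int_{\R^k}e^{-\Phi}\,\fm(\eta)\,a_l(\xi,\zeta,z)\,d\xi,\qquad\fm(\eta)=e^{-t\eta^2}.
\end{equation}
The $a_l$ are continuous in $(\zeta,z)$ and independent of $t$, and
\[ |\partial^\alpha_\xi a_l|\le C_\alpha|x|\,|\xi|^{m-1-l-|\alpha|} .\]
By Lemma \ref{barrier}(i) the integrals converge absolutely. The kernel is continuous for $x\neq0$ and bounded by $C_t|x|^{1-2m}$. So $R_tf$ is bounded and continuous on $\cD$.

\begin{lem}\label{homot}
Let $f$ have degree $r\in J$, and let $f$ and $\dbb f$ be admissible. Then
\[ \mathbf G_tf=\db R_tf+R_t\dbb f\quad\text{on }\cD .\]
The same identity holds on $M\cap\cD$, with $\dbb$ in place of $\db$.
\end{lem}

\begin{proof}
By a cut-off in $u$ and Friedrichs' lemma, we may assume that $f$ is $C^1$ with compact support. Let $g$ be a test form of type $(0,n-r)$ on $\cD$. Since $\Theta_t$ is closed and contains $d\zeta\wedge dz$,
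\[ d(f\wedge g\wedge\Theta_t)=\dbb f\wedge g\wedge\Theta_t+(-1)^rf\wedge\db g\wedge\Theta_t .\]
Apply Stokes' theorem on $0\le\tau\le T$. This is justified by mollifying $\gamma$, and there is no contribution from $\xi=\infty$.

\emph{The face $\tau=0$.} A nonzero term would need $r$ differentials $d\bar z$ and $m-r$ differentials in $\zeta$ from $d\gamma_1\wedge\dots\wedge d\gamma_n$. In case $(+)$, $\gamma$ depends on $\bar z$ only through the term containing $A_\xi$. By \eqref{rank}, at most $r_0-1<r$ differentials $d\bar z$ are available. In case $(-)$, $\gamma$ depends on $\bar\zeta$ only through that term. Modulo the $d\zeta_i$, at most $m-r_1-1<m-r$ differentials in $\zeta$ are available. So this face contributes nothing.

\emph{The face $\tau=T$.} The integrand is $e^{-T|x|^2}$ times a polynomial of degree $m$ in $T$. As $T\to\infty$ we have $T^me^{-T|x|^2}\to\pi^m\delta_0(x)$, so only the leading term survives. That term contains $d\bar x_1\wedge\dots\wedge d\bar x_m$, and all the $d\xi_\nu$ must come from $d\gamma''=i\,d\eta$. At $x=0$ we have $\Phi=i\eta\cdot y$, and
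\[ \int_{\xi\in\R^k}e^{-i\eta\cdot y-t\eta^2}\,d_\xi\eta_1\wedge\dots\wedge d_\xi\eta_k=(2\pi)^kG_t(y). \]
Indeed, by Lemma \ref{barrier}(i) the contour $\xi\mapsto\eta$ can be deformed linearly to $\R^k$. In the presence of $d\bar x_1\wedge\dots\wedge d\bar x_m$, each $d\bar\zeta'_l$ in $f$ can be replaced by $d\bar z'_l$. The boundary integral therefore tends to $c_{n,k}\int_{\cD}\mathbf G_tf\wedge g\wedge dz$, with a nonzero constant depending only on $n$, $k$ and the orientations. We use this constant in \eqref{defR}, and the first identity follows.

All its terms are continuous, so it can be restricted to $M$ after mollification in $\C^n$.
\end{proof}

Let $\fm$ be holomorphic on the cone $\mathcal C=\{|\im\eta|<\frac12|\re\eta|\}$, where $\re\eta^2\ge\frac35|\eta|^2$. Denote by $R[\fm]$ the kernel \eqref{kernel} formed with this $\fm$, restricted to $z\in M$, and extended by zero outside $\cD\times\cD$. A smooth dyadic partition of unity in $\xi$ splits it as
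\[ R[\fm]=R^0[\fm]+\sum_{\lambda=2,4,8,\dots}R^\lambda[\fm], \]
with $|\xi|\le2$ in $R^0$ and $\lambda/2\le|\xi|\le2\lambda$ in $R^\lambda$.

\begin{lem}\label{size}
We have $|R^0[\fm]|\lesssim|x|^{1-2m}\sup_{|\eta|\le3}|\fm|$. For every $A\ge0$,
\[ \int_M|R^\lambda[\fm]|\,(1+\lambda^{1/2}|\zeta-z|)^A\,d|\mu|\le C_A\,\lambda^{-1/2}\sup_{\lambda/4\le|\eta|\le4\lambda}|\fm| ,\]
whether we integrate in $\zeta$ or in $z$. The suprema are taken in $\mathcal C$.
\end{lem}

\begin{proof}
The first bound is immediate, since $|x|\le2$. For the second, normalize the supremum to be $1$. By Cauchy's inequalities, $|\partial_\xi^\alpha(\fm(\eta))|\lesssim\lambda^{-|\alpha|}$. By Lemma \ref{barrier}(ii), $|\partial_\xi^\alpha e^{-\Psi}|\lesssim\lambda^{-|\alpha|}e^{-c'\lambda\Delta}$ for some $c'>0$. Integrating by parts $k+1$ times against $e^{-i\xi\cdot v}$, we get
\[ |R^\lambda[\fm]|\lesssim|x|^{1-2m}\sum_{l=0}^{m-1}(\lambda|x|^2)^{m-1-l}\,e^{-c'\lambda\Delta}\,\frac{\lambda^k}{(1+\lambda|v|)^{k+1}} .\]
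Since $\lambda\ge1$, we have $1+\lambda^{1/2}|\zeta-z|\lesssim1+\lambda\Delta$. The weighted kernel is therefore bounded by
\[ C_A\,|x|^{1-2m}e^{-c'\lambda|x|^2/2}\,\lambda^k(1+\lambda|v|)^{-k-1} .\]
By Lemma \ref{barrier}(iii) we may integrate first in $v\in\R^k$ and then in $x\in\C^m$. The result is $O(\lambda^{-1/2})$.
\end{proof}

We can already solve $\dbb$ locally, with no regularity beyond continuity.

\begin{prop}\label{poincare}
Let $f$ be a continuous $\dbb$-closed $(0,r)$-form near $0$, with $r\in J$ and $r\ge1$. Then $f=\dbb T$ near $0$ for a continuous form $T$.
\end{prop}

\begin{proof}
Let $\chi$ be a cut-off function with small support, equal to $1$ near $0$. Put $g=\dbb\chi\wedge f$. Lemma \ref{homot} gives, on $\cD$,
\begin{equation}\label{cut}
\mathbf G_t(\chi f)=\db R_t(\chi f)+R_tg .
\end{equation}
Since $\mathbf G_t=\lim_j[\kappa_j,t]$, we have $\db\,\mathbf G_t(\chi f)=\mathbf G_tg$. Hence $\db R_tg=\mathbf G_tg$.

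For $z=0$ and $\zeta\in\supp g$, Lemma \ref{barrier}(ii) gives $\re\Phi\ge c''|\xi|$ with $c''>0$. By continuity such a bound persists for $z$ in a small ball $B\subset\C^n$ centered at $0$. By \eqref{kernel}, $R_tg$ converges uniformly on $B$, as $t\to0$, to a continuous form $F$.

If $B$ is small, $\re y^2$ has a positive lower bound for $z\in B$, $\zeta\in\supp g$ and $x=0$. Thus $\mathbf G_tg\to0$ uniformly on $B$. So $\db F=0$, and $F=\db T_1$ on a smaller ball, with $T_1$ continuous.

On $M\cap\cD$, $\mathbf G_t(\chi f)\to\chi f$ uniformly. By Lemma \ref{size} and dominated convergence, $R_t(\chi f)$ converges uniformly there to a form $T_0$. Letting $t\to0$ in \eqref{cut} gives $f=\dbb(T_0+T_1)$ near $0$.
\end{proof}

\subsection{The second fundamental solution}
Call a sequence of kernels $n_j$ on $M\times M$ \emph{concentrated} if, for every $A$,
\[ \int_M|n_j(z,\zeta)|\,(1+2^{j/2}|z-\zeta|)^A\,d|\mu|\le C_A ,\]
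whether we integrate in $\zeta$ or in $z$. Such sequences are stable under composition, and they include those of $\cS$.

\begin{lem}\label{N}
There are operators $N_j=2^{-j/2}N_j'+N_j''$, $j\ge0$, such that $(N_j')$ is concentrated, the kernel of $N_j''$ is uniformly $O(2^{-j\infty})$, and
\[ (P_j-P_{j-1})f=\dbb N_jf+N_j\dbb f\quad\text{on }M\cap\{|z'|<\tfrac12\} \]
for every $f$ as in Lemma \ref{homot}.
\end{lem}

\begin{proof}
Put $c_i'=c_i-c_{i-1}$, with $c_{-1}=0$. Then $\sum c'_i2^{i\nu}=0$ for all integers $\nu\ge0$, and
\[ P_j-P_{j-1}=\sum_{i=0}^jc_i'\,[\kappa_j,4^{i-j}]+\sum_{i=0}^jc_i'\,[\kappa_{j-i}-\kappa_j,4^{i-j}] .\]

\emph{The second sum.} Since $\kappa$ is radial,
\[ \kappa_{j-i}-\kappa_j=\sum_{l=1}^m\frac{\partial h_{ijl}}{\partial\bar z'_l},\qquad h_{ijl}(z')=-2\bar z'_l\int_{2^{j-i}}^{2^j}t^{2m-1}\kappa(tz')\,dt .\]
Let $\iota_l$ be the contraction that removes $d\bar z_l'$. The second sum equals $\dbb C_j+C_j\dbb$, where
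\[ C_j=\sum_{i,l}c_i'\,\iota_l\,[h_{ijl},4^{i-j}]. \]
The function $h_{ijl}$ is supported in $|z'|\le2^{i-j}$, and $|\partial^\alpha h_{ijl}|\lesssim2^{j(2m-1+|\alpha|)}$. By \eqref{cone} at level $j-i$ and the decay of $c_i'$, we get $(2^jC_j)\in\cS$.

\emph{The first sum.} By Lemma \ref{comm} it equals $S_j'\sum_ic_i'\mathbf G_{t_{ij}}$, where $t_{ij}=(4^i-\frac12)4^{-j}$. By Lemma \ref{homot}, the required identity holds with
\[ N_j=C_j+S_j'R[\fm_j],\qquad\fm_j(\eta)=\sum_{i=0}^jc_i'e^{-t_{ij}\eta^2} .\]

Put $w=4^{-j}\eta^2$, with $\eta\in\mathcal C$. Clearly $|\fm_j|\lesssim e^{-\re w/2}$. The function $\sum_{i\ge0}c_i'e^{-4^iw}$ is smooth on $\re w\ge0$, and all its derivatives vanish at $0$. The terms with $i>j$ contribute $O(2^{-j\infty})$. Hence $|\fm_j|\le C_A(|w|^A+2^{-jA})$ for $|w|\le1$. Altogether $\fm_j=O(2^{-j\infty})$ for $|\eta|\le3$, and
\[ \sup_{\lambda/4\le|\eta|\le4\lambda}|\fm_j|\le C_A\min(\lambda2^{-j},\lambda^{-1}2^j)^A\qquad(\lambda\ge2). \]

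Set $N_j''=S_j'R^0[\fm_j]$. Its kernel is $O(2^{-j\infty})$ by Lemma \ref{size} and \eqref{S}. By Lemma \ref{size} again, the integrals of $\sum_\lambda|R^\lambda[\fm_j]|$ against $(1+2^{j/2}|z-\zeta|)^A$ are at most
\[ C_A\sum_\lambda\lambda^{-1/2}(1+2^j/\lambda)^{A/2}\min(\lambda2^{-j},\lambda^{-1}2^j)^{A+1}\lesssim2^{-j/2} .\]
So $N_j'=2^{j/2}(N_j-N_j'')$ is concentrated.
\end{proof}

For $0\le t\le1$ put
\[ P_{j,t}=(1-t)P_{j-1}+tP_j,\qquad B_{j,t}=P_{j,t}(I-P_{j,t}). \]
The $B_{j,t}$ are symmetric and commute with $\dbb$. They form a sequence in $\cS$, uniformly in $t$, and
\begin{equation}\label{B}
\|B_{j,t}a\|_{L^\infty(M)}\lesssim2^{-js}\|a\|_{\cA^s} .
\end{equation}
Our second fundamental solution is
\begin{equation}\label{H}
H=\sum_{j\ge0}H_j,\qquad H_j=30\int_0^1B_{j,t}N_jB_{j,t}\,dt .
\end{equation}
It depends on neither $s$ nor $\sigma$.

\begin{proof}[Proof of Theorem \ref{main}(i)]
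Let $f$ be a current of order $\le\ell\le N$ with compact support in $M_0$. By \eqref{S}, $\|B_{j,t}h\|_{C^\ell}\lesssim2^{j\ell}\|h\|_\infty$. By duality, $\|B_{j,t}f\|_{L^1}\lesssim2^{j\ell}$.

For $h\in C_c^\ell(M_0)$, Lemma \ref{approx} and \eqref{B} give $\|B_{j,t}h\|_\infty\lesssim2^{-j\ell}\|h\|_{C^\ell}$. Also $\|B_{j,t}h\|_{L^1}\lesssim\|h\|_\infty$. Lemma \ref{N} now yields
\[ |\langle H_jf,h\rangle|\le30\sup_t|\langle N_jB_{j,t}f,B_{j,t}h\rangle|\lesssim2^{-j/2}\|h\|_{C^\ell} .\]
Thus \eqref{H} defines a current $Hf$ of order $\le\ell$ on $M_0$.

Now let $f$ have order $\le N-1$ and degree $r\in J$. The forms $B_{j,t}f$ and $\dbb B_{j,t}f=B_{j,t}\dbb f$ are admissible. Let
\[ p(\lambda)=30\int_0^\lambda t^2(1-t)^2\,dt,\qquad\text{so that }p(0)=0,\quad p(1)=1. \]
The $P_j$ commute with one another, and $B_{j,t}$ enlarges supports in $z'$ by at most $\frac1{10}$. So Lemma \ref{N} gives, on $M_0$,
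\[ \dbb H_jf+H_j\dbb f=30\int_0^1B_{j,t}(P_j-P_{j-1})B_{j,t}f\,dt=p(P_j)f-p(P_{j-1})f .\]

The sum over $j$ telescopes, and it remains to see that $p(P_j)f\to f$. Let $h\in C^N_c(M_0)$, and let $X^\alpha$ be a product of at most $N-1$ fields. Then $X^\alpha h\in C^1_c$, and
\[ X^\alpha(p(P_j)h-h)=(p(P_j)-I)X^\alpha h \]
tends to $0$ uniformly, by Lemma \ref{approx}. So $p(P_j)h\to h$ in $C^{N-1}$, and the claim follows by symmetry.
\end{proof}

\section{End of the proof of Theorem \ref{main}}

\subsection{The estimates}
Part (ii) follows from the next proposition and Lemma \ref{approx}(i). One takes for $a$ the product of $f$ with a cut-off function supported in $\Omega$, and shrinks $\Omega$ around $K$.

\begin{prop}\label{est}
Let $f$ be a current of order $\le N$ with compact support in $M_0$, and let $\|f\|$ be its norm in the dual of $C^N(M)$. Suppose that on an open set $\Omega\subset M_0$ it coincides with a form $a$ with coefficients in $\cA^s$, $s\ge0$. Then, near each compact $K\subset\Omega$, the coefficients of $Hf$ are restrictions of functions in $\Lambda^{s+1/2}(\C^n)$ of norm $\lesssim\|a\|_{\cA^s}+\|f\|$.
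\end{prop}

\begin{proof}
Normalize $\|a\|_{\cA^s}+\|f\|=1$. Let $K_i$ be the $i\varrho$-neighborhood of $K$ in $\C^n$, with $\varrho>0$ so small that $K_4\cap M\subset\Omega$. Put $g=B_{j,t}f$. Then
\[ \|g\|_{L^1(M)}+\|g\|_{L^\infty(M)}\lesssim2^{j(d+N)} .\]
On $K_3\cap M$ we have $B_{j,t}(f-a)=O(2^{-j\infty})$, by \eqref{S}. So $|g|\lesssim2^{-js}$ there, by \eqref{B}.

Next apply $N_j$. We have $N_j''g=O(2^{-j\infty})$. The part of the kernel of $N'_j$ where $|z-\zeta|\ge\varrho$ has integral $O(2^{-j\infty})$. Therefore
\[ |N_jg|\lesssim2^{-j(s+1/2)}\ \text{ on }K_2\cap M,\qquad|N_jg|\lesssim2^{j(d+N)}\ \text{ on }M .\]
Finally apply the outer factor $B_{j,t}$. All derivatives fall on its kernel, and \eqref{S} gives
\[ |\partial^\alpha H_jf|\le C_\alpha2^{j(|\alpha|-s-1/2)}\quad\text{on }K_1\cap T_j .\]
Let $\chi\in C_c^\infty(K_1)$ be equal to $1$ near $K$. By \eqref{zyg}, $\chi\sum_j\chi_jH_jf$ belongs to $\Lambda^{s+1/2}(\C^n)$. It equals $Hf$ on $M$ near $K$.
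\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(iii)]
Let $h_j(z,\zeta)$ be the kernel of $H_j$ with respect to $\mu$. By Lemma \ref{N}, the integral of $|h_j|$ over $M_0$ in either variable is $O(2^{-j/2})$. This gives the integrability. Since $H_j$ has a factor from $\cS$ on each side,
\[ |\partial_{z,\zeta}^\alpha h_j|\lesssim2^{j(d+|\alpha|)}(1+2^{j/2}|z-\zeta|)^{-A}+2^{-jA}\quad\text{on }T_j\times T_j \]
for all $\alpha$ and $A$. So $\sum_j\chi_j(z)\chi_j(\zeta)h_j(z,\zeta)$ converges in $C^\infty$ off the diagonal.
\end{proof}

\subsection{Proof of Corollary \ref{cor}}
In case (a), take $J=\{r\}$ and let $T$ be the continuous solution given by Proposition \ref{poincare}. In case (b), take $J=\{0\}$. Write $f=\dbb V+a$ as in Lemma \ref{reduce}. Let $\chi$ be a cut-off function with small support, equal to $1$ near $0$, and put
\[ g=\dbb\bigl(\chi(T-V)\bigr). \]
Then $g=a$ near $0$. By Proposition \ref{est}, $Hg$ is near $0$ the restriction of a form of class $\Lambda^{s+1/2}(\C^n)$.

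In case (a), $g$ is continuous and closed. Theorem \ref{main}(i) gives $g=\dbb Hg$, so $U=V+Hg$ is the required solution. In case (b), Theorem \ref{main}(i) gives $\chi(T-V)=Hg$, so $T=V+Hg$ near $0$. \qed

\section{Optimality}

We now prove Theorem \ref{sharp}. On the quadric $\im z''=Q(z')$, the fields $\bar L_l$ are
\[ \bar L^0_l=\partial_{\bar z'_l}-iQ_{\bar z'_l}\cdot\partial_u . \]

\subsection{The smoothness of $M$}
Let $e_1$ be the first basis vector of $\R^k$, and let $\delta_j=4^{-j}$. For $\beta\in C_c^\infty(\C^m\times\R^k)$ put
\[ \beta_j(z',u)=\beta\bigl(\delta_j^{-1/2}z',\ \delta_j^{-1}(u-2^{-j}e_1)\bigr). \]
Then $\bar L_l^0\beta_j=\delta_j^{-1/2}(\bar L^0_l\beta)_j$. All sums below are over $j\ge j_0$, with $j_0$ so large that the supports involved are disjoint for distinct $j$. The $j$-th term of $\sum j^{-1}\delta_j^\sigma\beta_j$ has $C^\sigma$ norm $O(1/j)$. So the sum is of class $C^\sigma$, and its derivatives of order $\le2$ vanish at $0$.

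\begin{proof}[Proof of Theorem \ref{sharp}(a)]
Take $\beta$ real with $\int\beta=1$, and put $\psi=\sum j^{-1}\delta_j^\sigma\beta_j$. Let
\[ M=\{\im z''=Q(z')+\psi(z',u)e_1\},\qquad f=(\im z''_1-Q_1(z'))\,d\bar z'_1\wedge\dots\wedge d\bar z'_m .\]
Suppose that $\dbb U=f$ near $0$, with $U$ of class $C^a$ in $\C^n$. We may assume that $\sigma+\frac12<a<\sigma+1$ and that $a$ is not an integer. The equation reads $\sum_l\bar L_lU_l=\psi$, where the $U_l$ are the coefficients of $U$ on $M$, up to sign. Let $U_l^0$ be the corresponding coefficients on the quadric. They are $C^a$ functions of $(z',u)$.

Choose $h=\theta(z')\omega(u)\in C_c^\infty$, equal to $1$ near $\supp\beta$, such that all moments of $\omega$ of order $\le\sigma+1$ vanish. This is achieved by correcting $\omega$ far from the origin. Near the support of $dh_j$, $M$ coincides with the quadric. Hence, for large $j$,
\begin{equation}\label{test}
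\int_Mh_j\psi\,d\mu=-\sum_l\int(\bar L_l^0h_j)\,U_l^0\,dV\,du .
\end{equation}
Here $d\mu=(1+i\psi_{u_1})\,dV\,du$, and $\psi\psi_{u_1}$ has integral zero over each bump. So the left side of \eqref{test} equals $j^{-1}\delta_j^{\sigma+m+k}$.

For fixed $z'$, the function $\bar L_l^0h_j$ is orthogonal to polynomials in $u$ of degree $\le\sigma+1$. Subtract from $U_l^0$ its Taylor polynomial in $u$ at $2^{-j}e_1$. This shows that the right side of \eqref{test} is $O(\delta_j^{a-1/2+m+k})$. Letting $j\to\infty$ contradicts $a>\sigma+\frac12$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}(b)]
Take $m=3$ and $k=7$. Let $Q_1,\dots,Q_7$ be linearly independent traceless Hermitian forms on $\C^3$. Every nonzero real combination of them has a negative eigenvalue.

Let $\beta=\theta(z')\omega(u_1)\in C_c^\infty(\C^3\times\R)$, with $\theta=1$ near $0$ and $\omega\not\equiv0$. Using only the variables $(z',u_1)$, put
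\[ T=\sum j^{-1}\delta_j^{\sigma+1/2}\beta_j,\qquad\psi_{2l}+i\psi_{2l+1}=\bar L_l^0T\quad(l=1,2,3),\qquad\psi_1=0 ,\]
with the $\psi_\nu$ real. They are of class $C^\sigma$, their derivatives of order $\le2$ vanish at $0$, and they vanish on $\{z'=0\}$. So
\[ M=\{\im z''_\nu=Q_\nu+\psi_\nu,\ 1\le\nu\le7\} \]
is of class $C^\sigma$ and $1$-concave near $0$, and it contains the $u_1$-axis.

Because $\psi_1=0$, the fields $\bar L_l$ and $\bar L^0_l$ agree on functions of $(z',u_1)$. Therefore
\[ \dbb T=\sum_{l=1}^3\bigl((\im z''_{2l}-Q_{2l})+i(\im z''_{2l+1}-Q_{2l+1})\bigr)\,d\bar z'_l ,\]
which has polynomial coefficients. On the $u_1$-axis, $T$ consists of disjoint bumps of width comparable to $\delta_j$ and height comparable to $j^{-1}\delta_j^{\sigma+1/2}$. It is therefore not of class $\Lambda^a$ near $0$ on this line, for any $a>\sigma+\frac12$.
\end{proof}

\subsection{The range of degrees}
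\begin{proof}[Proof of Theorem \ref{sharp}(c)]
We test the formula on Gaussians, as is classical for the failure of the Poincar\'e lemma \cite{AFN}. Suppose that $Y(\{r\})$ fails in the unit direction $\xi$. After a unitary change of $z'$,
\[ \xi\cdot Q=\sum\lambda_l|z'_l|^2,\qquad\lambda_l\le0\ \text{ for }l\le r,\qquad\lambda_l\ge0\ \text{ for }l>r .\]

Transport the formula to the dilated manifolds \eqref{dil}, pulling back coefficients. This multiplies $\dbb$ by $\delta^{1/2}$ and $H$ by $\delta^{-1/2}$. The new operators $H^\delta$ therefore satisfy $[H^\delta f]\le C\|f\|_\infty$ uniformly in $\delta$, where $[\,\cdot\,]$ is the H\"older $\frac12$-seminorm in $u$ alone.

Let $W=\sum\xi_\nu W_\nu$ and $\|h\|_*=\|h\|_{L^1}+\|\nabla_uh\|_{L^1}$. For $h\in C^1_c$ we have
\[ \Bigl|\int a\,Wh\,d\mu\Bigr|\le C[a]\,\|h\|_* . \]
To see this, mollify $a$ in $u$ at scale $1$, and integrate by parts in the mollified term.

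Let $f$ and $g$ be forms of degrees $r$ and $m-r$ with coefficients in $C_c^\infty(\C^m\times\R^k)$. Pair the formula for $f$ with $Wg$, use $\dbb W=W\dbb$, and let $\delta\to0$. On the quadric we obtain
\begin{equation}\label{nec}
\Bigl|\int f\wedge Wg\wedge dz\Bigr|\le C\bigl(\|f\|_\infty\|\dbb g\|_*+\|\dbb f\|_\infty\|g\|_*\bigr),
\end{equation}
with $C$ independent of $f$ and $g$.

Put $F=\exp(-\sum|\lambda_l||z'_l|^2)$. The forms
\[ e^{i\xi\cdot u}F\,d\bar z'_1\wedge\dots\wedge d\bar z'_r\qquad\text{and}\qquad e^{-i\xi\cdot u}F\,d\bar z'_{r+1}\wedge\dots\wedge d\bar z'_m \]
are $\dbb$-closed on the quadric. Let $f$ and $g$ be their products with $\chi(z'/\rho,u/\rho^2)$, where $\chi\ge0$ is a cut-off function equal to $1$ near $0$. Let $\nu$ be the number of vanishing $\lambda_l$. As $\rho\to\infty$, the left side of \eqref{nec} is at least $c\rho^{2k+2\nu}$ with $c>0$. The right side is $O(\rho^{2k+2\nu-1})$, because each $\bar L_l^0$ applied to the cut-off is $O(1/\rho)$. This is a contradiction.
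\end{proof}

\end{document}
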